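\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lead}{in}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mus}{\mu_\star}
\newcommand{\muS}{{\mu/\mu_\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\names}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}
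\title[Stable directions for plethysms]{Stable directions and monotonicity for plethysms of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05, Secondary: 05E10, 17B10, 20G05}

\begin{abstract}
Paget and Wildon gave sufficient conditions for plethysm coefficients to stabilise when the labelling partitions grow in their rows and columns at once, and conjectured that their sequences never decrease. We treat every direction of growth. When the inner partition grows, one Littlewood--Richardson number decides whether the sequences vanish, stabilise or are unbounded. When the outer partition grows, one auxiliary sequence gives the growth rate and decides whether a multiple of the direction is stable. We prove the monotonicity conjecture for outer sequences, with a new stability bound; this settles conjectures of Bessenrodt--Bowman--Paget and Law--Okitani. For inner sequences the conjecture is true for large partitions and false in general. The proofs use highest weight vectors for general linear Lie superalgebras.
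\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The plethysm coefficient $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is the multiplicity of the Schur functor $\Sc_\lambda$ in the composite $\Sc_\nu\circ\Sc_\mu$. No combinatorial rule for these numbers is known \cite[Problem 9]{Stanley}, and much of what we do know concerns their behaviour as the partitions grow.

\subsection{Stability}
A \emph{direction} is a pair $\kappa=(\kappa^-,\kappa^+)$ of partitions, not both empty. Following Paget and Wildon \cite{PW}, for $M\in\N_0$ set
\[ \lambda\oplus M\kappa=\bigl(\lambda\sqcup(M\kappa^-)'\bigr)+M\kappa^+ , \]
where $\sqcup$ is the union of multisets of parts. Thus $\kappa^-$ lengthens columns and $\kappa^+$ lengthens rows. Say that $\lambda$ is \emph{$\kappa$-large} if one of $\kappa^\pm$ is empty or $\lambda_{\ell(\kappa^+)}\ge\ell(\kappa^-)$.

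Theorems 1.1 and 1.2 of \cite{PW} show that two families of sequences defined using $\oplus$ are eventually constant, and Conjecture 1.3 of \cite{PW} predicts that they are non-decreasing. We replace the sufficient conditions in these theorems with classifications, and we decide the conjecture.

\subsection{Main results}
Let $n\in\N$, let $\kappa$ and $\eta$ be directions, and set
\[ c=\langle s_{\kappa^-}^{\,n},s_{\eta^-}\rangle\,\langle s_{\kappa^+}^{\,n},s_{\eta^+}\rangle . \]
If $c=1$, let $\eps^\pm$ be $1$ if $s_{\eta^\pm}$ occurs in $s_{(n)}\circ s_{\kappa^\pm}$ and $-1$ otherwise, and put $\eps=(-1)^{|\kappa^-|}\eps^-\eps^+$. If $c\neq1$ put $\eps=1$.

\begin{theorem}[Inner directions]\label{thm:inner}
Let $\nu$ be a partition of $n$, let $\muS$ be a skew partition and let $\lambda$ be a partition. Let $\nu^{(M)}$ be $\nu$ if $\eps^M=1$ and $\nu'$ otherwise, and set
\[ a_M=\bigl\langle s_{\nu^{(M)}}\circ s_{(\mu\oplus M\kappa)/\mus},\,s_{\lambda\oplus M\eta}\bigr\rangle . \]
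\begin{itemize}
\item[(i)] If $c=0$ then $a_M$ is eventually zero.
\item[(ii)] If $c=1$ then $a_M$ is eventually constant. If moreover $\mu$ is $\kappa$-large and $\lambda$ is $\eta$-large, then $a_M\le a_{M+1}$ for all $M\in\N_0$.
\item[(iii)] If $c\ge2$ then $a_M$ is either eventually zero or unbounded. It is unbounded whenever $a_0>0$.
\end{itemize}
\end{theorem}

The stable sequences of \cite[Theorem 1.1]{PW} are the case $\eta=n\kappa$.

For outer growth we fix a non-empty skew partition $\muS$ and directions $\rho$ and $\kappa$. Let $x$ and $y$ be ordinary alphabets. For $\eps=\pm1$ let
\[ F_\eps=\sum_\tau s_{\tau'/\mus'}(x)\,s_{\mu/\tau}(y), \]
summed over $\mus\subseteq\tau\subseteq\mu$ with $(-1)^{|\tau/\mus|}=\eps$. Define
\begin{equation}\label{eq:b}
b_M=\text{coefficient of $s_{M\kappa^-}(x)s_{M\kappa^+}(y)$ in }(s_{M\rho^-}\circ F_{-1})(s_{M\rho^+}\circ F_{+1}).
\end{equation}
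If $\rho^-=\kappa^-=\varnothing$ this is the stretched coefficient $\langle s_{M\rho^+}\circ s_\muS,s_{M\kappa^+}\rangle$. We say that a sequence $a_M$ has \emph{order $M^d$} if $0<\limsup a_M/M^d<\infty$.

\begin{theorem}[Outer directions]\label{thm:outer}
For partitions $\nu$ and $\lambda$ set
\[ a_M=\langle s_{\nu\oplus M\rho}\circ s_\muS,\,s_{\lambda\oplus M\kappa}\rangle . \]
\begin{itemize}
\item[(i)] If $b_M=0$ for all $M\ge1$ then $a_M$ is eventually zero.
\item[(ii)] Otherwise $b_M$ has order $M^d$ for some $d\in\N_0$, with $d=0$ if and only if $b_M\le1$ for all $M$. Every sequence $a_M$ is either eventually zero or of order $M^d$, and the second case occurs.
\item[(iii)] If $d=0$ and $e\ge1$ is least such that $b_e=1$, then $a_{M+e}=a_M$ for all sufficiently large $M$.
\end{itemize}
\end{theorem}

Call $(\rho,\kappa)$ \emph{stable} if $a_M$ is eventually constant for all $\nu$ and $\lambda$. By the theorem, \emph{if $b_1>0$ then $(\rho,\kappa)$ is stable if and only if $b_M=1$ for all $M$}. With no hypothesis, \emph{a positive multiple of $(\rho,\kappa)$ is stable if and only if $b_M\le1$ for all $M$}.

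Our third theorem uses the semistandard signed tableaux of \cite{PW}, recalled in \S\ref{sec:prelim}. Fix $p\in\N_0$ and consider those of shape $\muS$ whose negative entries lie in $\{-1,\dots,-p\}$. A \emph{closed family} is a finite non-empty set $\cM$ of these tableaux, all of the same sign, that contains every tableau whose weight strictly dominates the weight of one of its members. A \emph{height function} for $\cM$ is a real linear function $\phi$ of weights that is at least $1$ on members of $\cM$ and at most $0$ on all other tableaux.

\begin{theorem}[Outer monotonicity with bound]\label{thm:mono}
Let $\cM$ be a closed family of size $R$, sign $\eps$ and total weight $\kappa$. Let $\nu$ and $\lambda$ be any partitions. If $\eps=1$ set $\nu^{(M)}=\nu+(M^R)$ and $\tilde\nu=\nu$. If $\eps=-1$ set $\nu^{(M)}=\nu\sqcup(R^M)$ and $\tilde\nu=\nu'$. Then $\kappa$ is a direction and
\[ a_M=\langle s_{\nu^{(M)}}\circ s_\muS,\,s_{\lambda\oplus M\kappa}\rangle \]
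is non-decreasing for $M\in\N_0$. If $\cM$ has a height function $\phi$, with values $\phi_1\ge\dots\ge\phi_R$ on its members, then $a_M$ is constant for
\begin{equation}\label{eq:bound}
M\ge\sum_{i=1}^R\tilde\nu_i\phi_i-\phi(\lambda^-,\lambda^+)-\tilde\nu_R+\tilde\nu_{R+1},
\end{equation}
where $(\lambda^-,\lambda^+)$ is the $p$-decomposition of $\lambda$.
\end{theorem}

The strongly maximal families in \cite[Theorem 1.2]{PW} are closed and have height functions (Proposition~\ref{prop:strong}), so that theorem is a special case.

\subsection{The monotonicity conjectures}

\begin{corollary}\label{cor:conj}
Conjecture 1.3 of \cite{PW} holds for all the sequences in \cite[Theorem 1.2]{PW}. In particular, \cite[Conjecture 1.2]{BBP} and \cite[Conjecture 4.2]{LO2} are true. For the sequences in \cite[Theorem 1.1]{PW} it holds if $\mu$ and $\lambda$ are $\kappa$-large, and it is false without this hypothesis.
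\end{corollary}

Largeness is already assumed in \cite{PW} when explicit bounds are given.

\subsection{Limits of the results}
Two natural strengthenings are false. A stable outer direction can have a sequence that decreases, even when all the partitions are large (Example~\ref{ex:notmono}). Also, one cannot use the stretched plethysm coefficients in place of $b_M$: they can all equal $1$ in a direction that is not stable (Example~\ref{ex:stem}).

Two questions are left open. When $e>1$ in Theorem~\ref{thm:outer}(iii), we do not determine the least period. We also give no explicit stability bounds other than \eqref{eq:bound}; for inner growth with $\eta=n\kappa$ such bounds are in \cite{PW}.

\subsection{Earlier work}
Paget and Wildon survey the older literature in \cite[\S1]{PW}. The following results are closest to ours.

\names{Brion} Theorem~\ref{thm:inner}(ii) with $\kappa^-=\varnothing$, $\eta=n\kappa$ and $\mus=\varnothing$ is in \cite{Brion}, as is the first part of Theorem~\ref{thm:mono} for $p=0$, $R=1$ and $\mus=\varnothing$. Proving monotonicity by multiplying by a highest weight vector goes back at least to this paper; see also \cite{dBPW}. Lemma~\ref{lem:step} is a variant of this argument.

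\names{Sam--Snowden and Paradan} Stembridge \cite{Stembridge} conjectured that a direction with positive Kronecker coefficient is stable if and only if its stretched coefficients all equal $1$. Sam and Snowden \cite{SS} proved this, and gave versions for Littlewood--Richardson coefficients and for plethysms. Paradan \cite{Paradan} treated general branching problems, including the periodic case. In these papers only rows grow. When all negative parts are empty, Theorems~\ref{thm:inner} and~\ref{thm:outer} are essentially contained in their work. Step 1 of our Growth Lemma is their finite generation argument.

\names{Law--Okitani} Stability for $\mu=(m)$ and $\kappa=((1^p),(m-p))$ is proved in \cite{LO1,LO2}. Monotonicity is conjectured in \cite{LO2}, extending the case $m=2$, $p=1$ from \cite{BBP}.

\names{Vallejo and Manivel} Height functions are modelled on the additive matrices used for Kronecker coefficients in \cite{Vallejo,Manivel}.

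\names{Briand--Rattan--Rosas} Stability of Kronecker coefficients when the first row and first column grow together is proved in \cite{BRR}.

\names{Sarkar} The recent paper \cite{Sarkar} improves the stable range for $s_{(n)}\circ s_{(m)}$ when only first rows grow.

\subsection{Outline}
We sketch the method in \S\ref{sec:overview} and collect background in \S\ref{sec:prelim}. The Growth Lemma is proved in \S\ref{sec:growth}, and the three theorems in \S\S\ref{sec:inner}--\ref{sec:mono}. Applications and counterexamples are in \S\ref{sec:apps}.

\section{Overview of proof}\label{sec:overview}

Consider the sequence $\langle s_{\nu\sqcup(1^M)}\circ s_{(2)},s_{\lambda\sqcup(1^M)+(M)}\rangle$ from \cite{BBP}. Let $V$ be a superspace with one odd basis vector $\xi$, followed by even basis vectors $x_1,x_2,\dots$. Let $U$ be purely odd, with first basis vector $u$. The terms of the sequence count highest weight vectors in the superalgebra $\Sym(\Sym^2V\otimes U)$. The element $\xi x_1\otimes u$ is a highest weight vector whose weight is exactly the step from $M$ to $M+1$. It is a product of two odd vectors, so it is even and not a zero divisor. Multiplication by it is injective, and so the sequence is non-decreasing.

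In a general direction no such element need exist. We then use the ring $B$ of polynomials in the even variables that are highest weight vectors for the even subalgebra only; its Hilbert function is $b_M$. Multiplication by $B$ does not preserve highest weight vectors for the whole superalgebra, so the argument of \cite{SS} gives only an upper bound. Two further ideas are needed.
\begin{itemize}
\item If $B=\C[f]$, then the equations saying that $f^kv$ is a highest weight vector are linear in $k$. Their rank is therefore eventually constant.
\item There is a differential operator that restores the highest weight property after multiplication by $B$, and it loses only a negligible part of $B$. This gives the matching lower bound.
\end{itemize}

\section{Partitions, signed tableaux and superspaces}\label{sec:prelim}

\subsection{Partitions}
For $p\in\N_0$, the \emph{$p$-decomposition} of $\lambda$ is the pair $(\lambda^-,\lambda^+)$ with $\lambda^-=(\lambda'_1,\dots,\lambda'_p)$ and $\lambda_i^+=\max(\lambda_i-p,0)$. It determines $\lambda$. If $p\ge1$ then $\lambda^-_p\ge\ell(\lambda^+)$.

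\begin{lemma}\label{lem:oplus}
Let $\kappa$ be a direction and let $p\ge\ell(\kappa^-)$.
\begin{itemize}
\item[(a)] If $M=0$, or $p=0$, or $\lambda'_p+M\kappa^-_p\ge\ell(\kappa^+)$, then $\lambda\oplus M\kappa$ has $p$-decomposition $(\lambda^-+M\kappa^-,\lambda^++M\kappa^+)$.
\item[(b)] If $\lambda$ is $\kappa$-large or $M\ge\ell(\kappa^+)$, then $\lambda\oplus M\kappa$ is $\kappa$-large and $(\lambda\oplus M\kappa)\oplus k\kappa=\lambda\oplus(M+k)\kappa$ for all $k\in\N_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) we may assume $M\ge1$. Joining $(M\kappa^-)'$ adds $M\kappa^-$ to the first $p$ columns and changes no other column. The first $\ell(\kappa^+)$ rows then have length at least $p$, so adding $M\kappa^+$ changes only later columns. Part (b) follows from (a) with $p=\ell(\kappa^-)$.
\end{proof}

\subsection{Signed tableaux}
A \emph{semistandard signed tableau} has entries from $-1\prec-2\prec\dots\prec1\prec2\prec\cdots$, weakly increasing along rows and down columns. No negative entry is repeated in a row and no positive entry is repeated in a column. Its \emph{weight} is $\alpha=(\alpha^-,\alpha^+)$, where $\alpha_i^\pm$ counts the entries $\pm i$, and its \emph{sign} is $(-1)^{|\alpha^-|}$. Given $p$, we compare weights by the dominance order $\unlhd$ on the sequences $(\alpha^-_1,\dots,\alpha^-_p,\alpha^+_1,\alpha^+_2,\dots)$.

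\subsection{Superspaces}
Let $V=V_0\oplus V_1$ be a complex superspace with $\dim V_0=q$ and $\dim V_1=p$. We order a homogeneous basis with the \emph{odd vectors first}, and let $\fn\subseteq\gl(V)$ be the strictly upper triangular matrices. A \emph{highest weight vector} is a weight vector killed by $\fn$. We use the following results of Sergeev \cite{Sergeev} and Berele and Regev \cite{BR}; see also \cite{CW}. Isomorphisms of modules need not preserve parity.

\begin{itemize}
\item[(S1)] $\Sc_\lambda(V)$ is non-zero if and only if $\lambda_{q+1}\le p$. It is then simple, and its highest weight vectors form a line whose weight is the $p$-decomposition of $\lambda$. The module $\Sc_\muS(V)$ has a basis of weight vectors indexed by the semistandard signed tableaux with entries in $\{-1,\dots,-p,1,\dots,q\}$. The parity of a basis vector is given by the sign of its tableau.
\item[(S2)] The usual identities between Schur functors hold. Thus $\Sc_\lambda(V)$ has multiplicity $\langle s_\nu\circ s_\muS,s_\lambda\rangle$ in the semisimple module $\Sc_\nu(\Sc_\muS(V))$, and
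\begin{align*}
\Sym(V\otimes U)&\cong\textstyle\bigoplus_\lambda\Sc_\lambda(V)\otimes\Sc_\lambda(U),\\
\Sc_\lambda(V\oplus Z)&\cong\textstyle\bigoplus_\tau\Sc_\tau(V)\otimes\Sc_{\lambda/\tau}(Z).
\end{align*}
Reversing the parity of $V$ interchanges $\Sc_\lambda$ and $\Sc_{\lambda'}$.
\item[(S3)] If $p,q\ge1$ and $\lambda_{q+1}\le p\le\lambda_q$, then
\[ \dim\Sc_\lambda(V)=2^{pq}\dim\Sc_{\lambda^-}(\C^p)\dim\Sc_{\lambda^+}(\C^q). \]
\end{itemize}

\section{Growth Lemma}\label{sec:growth}

\subsection{Statement}
Let $V^{(1)},\dots,V^{(r)}$ be superspaces. Let $E$ be a finite direct sum of modules $\bigotimes_i\Sc_{\alpha^{(i)}}(V^{(i)})$, where in each summand some $\alpha^{(i)}$ is non-empty. For an $r$-tuple $\boldsymbol\lambda$ of partitions, let $\mult(\boldsymbol\lambda)$ be the multiplicity of $\bigotimes_i\Sc_{\lambda^{(i)}}(V^{(i)})$ in $P=\Sym(E)$. By (S2) it does not depend on the $V^{(i)}$, provided this module is non-zero. The superalgebra $\bigoplus_i\gl(V^{(i)})$ acts on $P$ by superderivations. The algebra $P$ is a free module of finite rank over the polynomial ring $A=\Sym(E_0)$, and its weight spaces are finite-dimensional.

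Let $\gamma=(\gamma^{(1)},\dots,\gamma^{(r)})$ be a tuple of pairs of partitions, not all empty. We apply $\oplus$ and the term `$\gamma$-large' componentwise. Take $\dim V^{(i)}_1=\ell(\gamma^{(i)-})$ and $\dim V_0^{(i)}\ge\ell(\gamma^{(i)+})$, so that $\gamma$ is a weight. Let $G=\prod_i\mathrm{GL}(V_1^{(i)})\times\mathrm{GL}(V_0^{(i)})$, with diagonal torus $T$ and upper unitriangular subgroup $N$. Using subscripts for weight spaces, set
\[ B=\bigoplus_{M\ge0}B_M,\qquad B_M=(A^N)_{M\gamma},\qquad b_M=\dim B_M . \]
Elements of $B$ involve only those basis vectors of the $V^{(i)}$ on which $\gamma$ is supported. So enlarging the $V_0^{(i)}$ does not change $B$.

\begin{lemma}[Growth Lemma]\label{lem:growth}
With this definition of $b_M$, statements \emph{(i)}, \emph{(ii)} and \emph{(iii)} of Theorem~\ref{thm:outer} hold for the sequences $a_M=\mult(\boldsymbol\lambda\oplus M\gamma)$.
\end{lemma}

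\subsection{Proof of the Growth Lemma}
By Lemma~\ref{lem:oplus}(b) we may discard finitely many terms and assume that $\boldsymbol\lambda$ is $\gamma$-large. Take the $V_0^{(i)}$ large enough for $\boldsymbol\lambda$, and let $w$ be the highest weight corresponding to $\boldsymbol\lambda$. Write $\fn$ for the sum of the upper triangular subalgebras. Set
\[ X_M=(P^N)_{w+M\gamma},\qquad H_M=\{x\in X_M:\fn x=0\}. \]
By (S1) and Lemma~\ref{lem:oplus}(a), $a_M=\dim H_M$.

\subsubsection*{Step 1: the upper bound}
If a reductive group acts on a finitely generated algebra, and compatibly on a finitely generated module, then the invariants form a finitely generated algebra and a finitely generated module over it \cite[Theorems 3.6 and 3.25]{PV}. The algebra $\C[G/N]$ is finitely generated, and $P^N\cong(P\otimes\C[G/N])^G$, and likewise for $A$ \cite{Grosshans}. Hence $A^N$ is finitely generated and $P^N$ is a finitely generated $A^N$-module. Now adjoin a variable of weight $-\gamma$, twist the module by $-w$, and take $T$-invariants. This shows that $B$ is a finitely generated graded domain and that $X=\bigoplus_MX_M$ is a finitely generated $B$-module. It is torsion-free because $P$ is free over $A$.

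If $B=\C$ then $X$ is finite-dimensional, which proves (i). Otherwise let $d+1\ge1$ be the Krull dimension of $B$. By the Hilbert--Serre theorem, $b_M$ has order $M^d$ and
\[ a_M\le\dim X_M=O(M^d). \]
If $g,h\in B_M$ are linearly independent then so are $g^k,g^{k-1}h,\dots,h^k$, and so $b_{kM}\ge k+1$. Therefore $d=0$ if and only if $b_M\le1$ for all $M$.

\subsubsection*{Step 2: the case $d=0$}
Let $e$ be the greatest common divisor of the $M$ with $B_M\ne0$. Choose $j\ge1$ and non-zero $g\in B_{je}$ and $h\in B_{(j+1)e}$. Since $b_{j(j+1)e}=1$, the elements $h^j$ and $g^{j+1}$ are proportional. So $f=h/g$ satisfies $f^j\in A$. As $A$ is integrally closed, $f\in B_e$. Hence $B=\C[f]$, and $e$ is as in (iii).

Since $X$ is finitely generated and torsion-free, for all large $M$ we have $X_{M+ke}=f^kX_M$ for every $k\ge0$. Fix such an $M$. For $x\in X_M$, $k\ge1$ and a root vector $D\in\fn$,
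\[ D(f^kx)=f^{k-1}\bigl(kD(f)x+fD(x)\bigr). \]
Thus $a_{M+ke}$ is the nullity of the linear map $x\mapsto\bigl(kD(f)x+fD(x)\bigr)_D$ on the fixed finite-dimensional space $X_M$. The minors of this map are polynomials in $k$. So its rank is the same for all but finitely many $k$. Applying this to each residue class modulo $e$ proves (iii).

\subsubsection*{Step 3: restoring highest weight vectors}
Split each $V^{(i)}$ as $V'\oplus V''$, where $V'$ is spanned by the odd basis vectors and the first $\ell(\gamma^{(i)+})$ even basis vectors. Summing over $i$, let
\begin{gather*}
\fl=\textstyle\bigoplus\gl(V'),\qquad \fu=\bigoplus\mathrm{Hom}(V'',V'),\qquad \fn''=\fn\cap\bigoplus\gl(V''),\\
\fl_+=\textstyle\bigoplus\mathrm{Hom}(V'_0,V'_1),\qquad \fl_-=\bigoplus\mathrm{Hom}(V'_1,V'_0).
\end{gather*}
Let $\fl_0$ be the even part of $\fl$. Then
\[ \fn=(\fn\cap\fl_0)\oplus\fl_+\oplus\fu\oplus\fn''. \]
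The elements of $\fl_+$ anticommute, as do those of $\fl_-$. Let $z_\pm$ be the product of a basis of root vectors of $\fl_\pm$, and let $z=z_+z_-$. (This operator is familiar from Kac's theory of typical modules \cite{Kac}.) The adjoint action of $\fl_0$ on $z_+$ and $z_-$ is by opposite characters. So $z$ has weight $0$ and commutes with $\fl_0$. We claim that for non-zero $v\in H_0$,
\begin{equation}\label{eq:z}
z(bv)\in H_M\ \text{ for all $b\in B_M$},\qquad\text{and}\qquad zv\ne0 .
\end{equation}

As $b$ does not involve $V''$, it is killed by $\fu$. So $bv$ is killed by $\fn\cap\fl_0$, $\fu$ and $\fn''$. The same holds for $z(bv)$, since $z$ commutes with $\fl_0$ and $\fn''$, and $[\fl,\fu]\subseteq\fu$. Finally $\fl_+z_+=0$. This proves the first claim.

The $\fl$-module $P$ is semisimple, so the highest weight module $K=U(\fl)v$ is simple. It is a tensor product of modules $\Sc_\sigma(V')$. Let $L=U(\fl_0)v$, which is a simple $\fl_0$-module killed by $\fl_+$. The multiplication map $\bigwedge\fl_-\otimes L\to K$ is surjective by the Poincar\'e--Birkhoff--Witt theorem. Since $\boldsymbol\lambda$ is $\gamma$-large, (S3) applies to each factor for which $V'_0$ and $V'_1$ are non-zero, and shows that the two sides have equal dimension. Hence $z_-L\ne0$. This subspace is $\fl_0$-stable and is killed by $\fl_-$, so by simplicity $K=(\bigwedge\fl_+)z_-L$. Taking the part of greatest degree in the odd basis vectors gives $L=zL$. By Schur's Lemma $z$ acts on $L$ by a non-zero scalar. This proves \eqref{eq:z}.

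\subsubsection*{Step 4: the lower bound}
Suppose that $B\ne\C$ and $a_0>0$, and choose a non-zero $v\in H_0$. Fix a monomial order on $A$. For non-zero $y\in P$, let $\lead(y)$ be the exponent vector of the greatest monomial in the even variables that occurs in $y$. Then $\lead(ay)=\lead(a)+\lead(y)$ for non-zero $a\in A$.

The vectors $\lead(b)$ for $b\in B_M$ number exactly $b_M$. They have size $O(M)$, and $M$ is a linear function of them. Since $b_M$ has order $M^d$, these vectors, taken over all $M$, span a space of dimension at least $d+1$. After taking powers, we obtain $m\ge1$ and $g_0,\dots,g_d\in B_m$ such that the $\lead(g_i)$ are linearly independent.

Put $\pi=g_0\cdots g_d$, and $g^s=\prod g_i^{s_i}$ for $s\in\N_0^{d+1}$. The operator $z$ is a product of, say, $t$ superderivations. By the Leibniz rule
\[ \pi^t\,z(g^sv)=g^sQ(s), \]
where $Q$ is a polynomial in $s$ with coefficients in $P$. By \eqref{eq:z}, $Q(0)=\pi^tzv\ne0$. Expand $Q(s)$ in the monomial basis of $P$. Among the monomials whose coefficient is a non-zero polynomial, choose one whose even part is greatest. Let $\theta(s)$ be its coefficient and $\delta$ the exponent vector of its even part. Whenever $\theta(s)\ne0$ we have
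\[ \lead\bigl(z(g^sv)\bigr)=\textstyle\sum_is_i\lead(g_i)+\delta-t\lead(\pi). \]
These vectors are distinct for distinct $s$. So by \eqref{eq:z},
\[ a_{km}\ge\#\{s\in\N_0^{d+1}:|s|=k,\ \theta(s)\ne0\}. \]
Only finitely many of the linear polynomials $|s|-k$ divide $\theta$. For every other $k$, the polynomial $\theta$ vanishes at only $O(k^{d-1})$ of the $\binom{k+d}{d}$ points with $|s|=k$, and at none if $d=0$. Hence $a_M$ has order $M^d$. By shifting, the same holds for any sequence that is not eventually zero.

It remains to find a $\gamma$-large tuple $\boldsymbol\sigma$ with $\mult(\boldsymbol\sigma)>0$. Choose $M\ge\max_i\ell(\gamma^{(i)+})$ with $B_M\ne0$. Then some summand $\bigotimes_i\Sc_{\sigma^{(i)}}(V^{(i)})$ of $P$ contains the simple $G$-module of highest weight $M\gamma$. By (S2) applied to $V_1^{(i)}\oplus V_0^{(i)}$, each $\sigma^{(i)}$ contains $(M\gamma^{(i)-})'$. Therefore $\boldsymbol\sigma$ is $\gamma$-large. This completes the proof of (ii).\qed

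\section{Proof of Theorem~\ref{thm:inner}}\label{sec:inner}

Write $a(\nu,\mu,\lambda)=\langle s_\nu\circ s_\muS,s_\lambda\rangle$. For $\chi=\pm1$ let $\nu^\chi$ be $\nu$ if $\chi=1$ and $\nu'$ if $\chi=-1$. Throughout this section
\[ E=\bigoplus_{i=1}^n(V\oplus Z^{(i)})\otimes U^{(i)} . \]
By (S2), the multiplicity in $\Sym(E)$ of the module labelled by $\lambda$ on $V$, by $\mus$ on each $Z^{(i)}$ and by $\mu$ on each $U^{(i)}$ is $\langle s_\muS^{\,n},s_\lambda\rangle$. This is at least $a(\nu,\mu,\lambda)$ for every partition $\nu$ of $n$.

\subsection{Adding and joining}
In this subsection all the spaces are purely even and sufficiently large, the $Z^{(i)}$ are copies of one space, and so are the $U^{(i)}$. Then $\Sym(E)$ is a polynomial ring, on which $S_n$ acts by permuting the indices $i$. Let $H(\lambda,\mus,\mu)$ be the space of highest weight vectors with the labels above. It is the $\lambda$-highest weight space of $\Sc_\muS(V)^{\otimes n}$. By Schur--Weyl duality it contains the Specht module $S^\nu$ with multiplicity $a(\nu,\mu,\lambda)$.

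\begin{lemma}\label{lem:step}
Let $\alpha$ and $\beta$ be partitions, let $\chi=\pm1$, and suppose that $k=\langle s_{(n)^\chi}\circ s_\alpha,s_\beta\rangle$ and $a=a(\nu,\mu,\lambda)$ are positive. Put $\chi'=(-1)^{|\alpha|}\chi$. Then both
\[ a(\nu^\chi,\mu+\alpha,\lambda+\beta)\qquad\text{and}\qquad a(\nu^{\chi'},\mu\sqcup\alpha',\lambda\sqcup\beta') \]
are at least $\max(k,a)$.
\end{lemma}

\begin{proof}
Multiplication gives a bilinear map
\[ \mathrm{Hom}_{S_n}\bigl(S^{(n)^\chi},H(\beta,\varnothing,\alpha)\bigr)\times\mathrm{Hom}_{S_n}\bigl(S^\nu,H(\lambda,\mus,\mu)\bigr)\to\mathrm{Hom}_{S_n}\bigl(S^{\nu^\chi},H'\bigr), \]
where $H'=H(\lambda+\beta,\mus,\mu+\alpha)$. The two factors have dimensions $k$ and $a$. As $\Sym(E)$ is a domain, the map is injective in each argument when the other is non-zero. This proves the first inequality. The involution $\omega$ sends $s_\nu\circ s_\muS$ to $s_{\nu^\psi}\circ s_{\mu'/\mus'}$, where $\psi=(-1)^{|\muS|}$ \cite[I.8, Example 1]{Macdonald}. The second inequality follows by applying $\omega$, then the first inequality, and then $\omega$ again.
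\end{proof}

\begin{lemma}\label{lem:norm}
Let $k\in\N$ and $M=2k\cdot n!$. Then $\langle s_{(n)}\circ s_{M\alpha},s_{M\beta}\rangle$ is positive if $\langle s_\alpha^n,s_\beta\rangle\ge1$, and exceeds $k$ if $\langle s_\alpha^n,s_\beta\rangle\ge2$.
\end{lemma}

\begin{proof}
For non-zero $g\in H(\beta,\varnothing,\alpha)$, the norm $\prod_{\sigma\in S_n}\sigma g$ is a non-zero $S_n$-invariant in $H(n!\beta,\varnothing,n!\alpha)$. Its $2k$-th power gives the first claim. If $g$ and $h$ are linearly independent then the norms of the $g+th$, for $t\in\C$, are not all proportional, since a non-zero polynomial has only finitely many divisors up to scalars. The monomials of degree $2k$ in two independent norms give the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inner}}
Apply the Growth Lemma to $E$, with $\gamma$ equal to $\eta$ on $V$, to $(\varnothing,\varnothing)$ on each $Z^{(i)}$ and to $\kappa$ on each $U^{(i)}$. The variables involving $Z^{(i)}$ do not occur in $B$. The remaining even variables span $\bigoplus_i(V_1\otimes U_1^{(i)})\oplus(V_0\otimes U_0^{(i)})$. By the Cauchy identity,
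\[ b_M=\langle s_{M\kappa^-}^{\,n},s_{M\eta^-}\rangle\,\langle s_{M\kappa^+}^{\,n},s_{M\eta^+}\rangle . \]
For a partition $\alpha$, placing $n$ copies of $\alpha$ corner to corner gives a skew partition $\sigma/\tau$ with $s_{M\alpha}^n=s_{M\sigma/M\tau}$ for all $M$. So each factor of $b_M$ is a stretched Littlewood--Richardson coefficient. Knutson and Tao \cite{KT} proved that if a Littlewood--Richardson coefficient is $0$ then so are all its stretches. Knutson, Tao and Woodward \cite[\S6.1]{KTW} proved the same with $1$ in place of $0$. Hence if $c\le1$ then $b_M=c$ for all $M\ge1$. By the Growth Lemma, $a_M$ is eventually zero if $c=0$, and bounded if $c=1$. This proves (i).

Let $c=1$. The $S_n$-module $H(\eta^\pm,\varnothing,\kappa^\pm)$ is one-dimensional, so $s_{\eta^\pm}$ occurs in $s_{(n)^{\eps^\pm}}\circ s_{\kappa^\pm}$. Applying Lemma~\ref{lem:step} first to join and then to add gives
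\[ a(\nu,\mu,\lambda)\le a(\nu^\eps,\mu\oplus\kappa,\lambda\oplus\eta) \]
for all $\nu$, $\mu$ and $\lambda$. Put $M_0=\max(\ell(\kappa^+),\ell(\eta^+))$. By Lemma~\ref{lem:oplus}(b), $a_M\le a_{M+1}$ for $M\ge M_0$, and for all $M$ if $\mu$ and $\lambda$ are large. Since $a_M$ is bounded, (ii) follows.

Let $c\ge2$, and suppose that $a_j>0$ where $j=0$ or $j\ge M_0$. Let $M=2k\cdot n!$. Apply Lemma~\ref{lem:step} with $\chi=1$, first to join $(M\kappa^-,M\eta^-)$ and then to add $(M\kappa^+,M\eta^+)$. As $M$ is even, $\nu$ is not conjugated. By Lemmas~\ref{lem:norm} and~\ref{lem:oplus}(b), $a_{j+M}>k$. This proves (iii).\qed

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

Apply the Growth Lemma with $E=W\otimes U$, where $W=\Sc_\muS(V)$, taking $\gamma$ to be $\kappa$ on $V$ and $\rho$ on $U$. By (S2), $\mult(\lambda,\nu)=\langle s_\nu\circ s_\muS,s_\lambda\rangle$. The even part of $E$ is $(W_1\otimes U_1)\oplus(W_0\otimes U_0)$. Regard $W_0$ and $W_1$ as ordinary representations of $\mathrm{GL}(V_1)\times\mathrm{GL}(V_0)$. By (S2) their characters are $F_{+1}$ and $F_{-1}$, respectively. By the Cauchy identity, $\dim B_M$ is the multiplicity of the simple module of highest weight $M\kappa$ in
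\[ \Sc_{M\rho^-}(W_1)\otimes\Sc_{M\rho^+}(W_0). \]
This is the number defined in \eqref{eq:b}, so the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:mono}}\label{sec:mono}

\subsection{Monotonicity}
Take $\dim V_1=p$, with $V_0$ large enough for $\lambda$ and $\cM$. Let $W=\Sc_\muS(V)$, and let $w_1,\dots,w_R$ be the basis vectors indexed by $\cM$. Let $U$ have a sufficiently large basis $u_1,u_2,\dots$, all even if $\eps=1$ and all odd if $\eps=-1$. The elements $w_i\otimes u_j$ are distinct even variables in $P=\Sym(W\otimes U)$. So
\[ f=\det(w_i\otimes u_j)_{1\le i,j\le R} \]
is not a zero divisor. It is a highest weight vector for $\gl(U)$, of weight $(1^R)$.

Let $D\in\gl(V)$ be a positive root vector. Then $Dw_i$ is a combination of basis vectors whose weights strictly dominate that of $w_i$. Since $\cM$ is closed, these are among the $w_j$ with $j\ne i$. By the Leibniz rule, $Df$ is a combination of determinants with two equal rows, and so $Df=0$. Thus $f$ is a highest weight vector for $\gl(V)$, of weight $\kappa$.

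By (S1), $\kappa$ is the $p$-decomposition of a non-empty partition. So $\kappa$ is a direction, and $\kappa^-_p\ge\ell(\kappa^+)$ if $p\ge1$. By Lemma~\ref{lem:oplus}(a), $\lambda\oplus M\kappa$ has $p$-decomposition $(\lambda^-,\lambda^+)+M\kappa$ for \emph{every} $M\in\N_0$.

Let $Y_M\subseteq P$ be the space of vectors of this $\gl(V)$-weight that are highest weight vectors for $\gl(U)$ of weight $\tilde\nu+(M^R)$. Let $H_M\subseteq Y_M$ consist of those that are also highest weight vectors for $\gl(V)$. By (S1) and (S2), $a_M=\dim H_M$. Multiplication by $f$ embeds $Y_M$ in $Y_{M+1}$ and $H_M$ in $H_{M+1}$. Hence $a_M\le a_{M+1}$.

\subsection{The bound}
Suppose that $M$ satisfies \eqref{eq:bound}. It suffices to show that $\dim Y_{M+1}\le\dim Y_M$. For then each element of $H_{M+1}$ is $fy$ with $y\in Y_M$, and $0=D(fy)=fD(y)$ shows that $y\in H_M$.

Let $\widetilde W$ be $W$, with its parity reversed if $\eps=-1$. Write $\widetilde W=W'\oplus W''$, where $W'$ is the purely even space spanned by the $w_i$ and $W''$ is spanned by the other basis vectors. Put $\sigma=\tilde\nu+((M+1)^R)$. By (S2), $Y_{M+1}$ is a weight space of
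\[ \Sc_\sigma(\widetilde W)\cong\bigoplus_{\ell(\tau)\le R}\Sc_\tau(W')\otimes\Sc_{\sigma/\tau}(W''). \]
On the weights of the summand for $\tau$, the function $\phi$ is at most $\sum_i\tau_i\phi_i$. So if this summand contributes to $Y_{M+1}$ then $\phi(\lambda^-,\lambda^+)+(M+1)\sum_i\phi_i\le\sum_i\tau_i\phi_i$. Hence
\[ \sigma_R-\tau_R\le\sum_{i=1}^R(\sigma_i-\tau_i)\phi_i\le\sum_{i=1}^R\tilde\nu_i\phi_i-\phi(\lambda^-,\lambda^+). \]
By \eqref{eq:bound}, this gives $\tau_R\ge\sigma_{R+1}+1$.

Let $\bar\sigma=\sigma-(1^R)$ and $\bar\tau=\tau-(1^R)$. In both $\sigma/\tau$ and $\bar\sigma/\bar\tau$, the first $R$ rows share no column with the later rows. So the two skew Schur functors are isomorphic. Moreover $\Sc_\tau(W')\cong\det W'\otimes\Sc_{\bar\tau}(W')$, and $\det W'$ has weight $\kappa$. Therefore $\tau$ contributes to $Y_{M+1}$ the same dimension as $\bar\tau$ contributes to $Y_M$. This completes the proof of Theorem~\ref{thm:mono}.\qed

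\subsection{Strongly maximal families}
We recall Definitions 4.8 and 4.10 of \cite{PW}, taking $p=\ell(\kappa^-)$. A \emph{family of type $\eps$} is a multiset of tableaux in which no tableau of sign $\eps$ is repeated. It is \emph{maximal} if its total weight is maximal among families of its size and type. A tableau is \emph{negative greatest} if each row begins $-1,-2,\dots$ and continues in this way until it reaches $-p$ or ends. All such tableaux have the same sign, say $\eps$.

A family $\cM$ of type $\eps$ and weight $\kappa$ is \emph{strongly maximal} if its members are negative greatest and there is $c^+\in\N_0$ with the following property. If $\cT$ is a maximal family of the same size and type, with negative greatest members and no entry exceeding $\ell(\kappa^+)$, then $\cT$ has at most as many entries in $\{1,\dots,c^+\}$ as $\cM$, with equality only if $\cT=\cM$.

\begin{proposition}\label{prop:strong}
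A strongly maximal family $\cM$ is closed, and has a height function that is weakly increasing in the dominance order.
\end{proposition}

\begin{proof}
Let $R=|\cM|$ and $\ell=\ell(\kappa^+)$. Let $\pi_k$ be the sum of the first $k$ terms of a weight, and set
\[ \psi_1=\pi_1+\dots+\pi_p,\quad\psi_2=\pi_{p+\ell},\quad\psi_3=\pi_{p+c^+},\quad\psi_4=\pi_1+\dots+\pi_{p+\ell}. \]
A tableau maximises $\psi_1$ exactly when it is negative greatest, and maximises $\psi_2$ exactly when no entry exceeds $\ell$. The members of $\cM$ do both.

Suppose that $(\psi_1,\dots,\psi_4)$ is lexicographically at least as great on a set $\cT$ of $R$ tableaux as on $\cM$. Then the members of $\cT$ also maximise $\psi_1$ and $\psi_2$. So do the members of a maximal family $\cT'$ of type $\eps$ whose weight dominates that of $\cT$. Since $\psi_3(\cT')\ge\psi_3(\cT)\ge\psi_3(\cM)$, strong maximality gives $\cT'=\cM$. Thus $\kappa$ dominates the weight of $\cT$, and $\psi_4(\cT)\ge\psi_4(\cM)$. So $\cT$ has weight $\kappa$. It is therefore maximal, and hence equal to $\cM$.

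The $\psi_j$ are bounded and integer-valued on sets of $R$ tableaux. So for a large integer $C$, the set $\cM$ is the unique such set maximising
\[ \psi=C^3\psi_1+C^2\psi_2+C\psi_3+\psi_4. \]
Exchanging one tableau shows that $\psi(t)\ge\psi(t')+1$ whenever $t\in\cM$ and $t'\notin\cM$. As $\psi$ is weakly increasing in the dominance order, $\cM$ is closed. Subtracting a suitable multiple of $|\alpha^-|+|\alpha^+|$ from $\psi(\alpha)$ gives the height function.
\end{proof}

\begin{remark}
The vanishing statements in \cite[Theorems 1.1 and 1.2]{PW} also follow. For the first, $c>0$ forces $|\eta^\pm|=n|\kappa^\pm|$ and $\eta^\pm\unlhd n\kappa^\pm$. For the second, let $\phi$ be as in Proposition~\ref{prop:strong} and let $W_\eps$ be the span of the basis vectors of sign $\eps$. Each weight of the ordinary Schur functor $\Sc_{(M^R)}(W_\eps)$ is a sum of weights of $M$ sets of $R$ tableaux. Unless it is $M\kappa$, its height is less than $M\phi(\kappa)$. So if $\eta\rhd\kappa$ then $M\eta$ is not such a weight, and Theorem~\ref{thm:outer}(i) applies to $\eta$.
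\end{remark}

\subsection{Proof of Corollary~\ref{cor:conj}}
The outer case follows from Theorem~\ref{thm:mono} and Proposition~\ref{prop:strong}. The inner case follows from Theorem~\ref{thm:inner}(ii) and Example~\ref{ex:innerfalse} below.

For the conjectures in \cite{BBP,LO2}, take $\mu=(m)$ and the closed family consisting of the one tableau $(-1,\dots,-p,1,\dots,1)$. Its weight is $\kappa=((1^p),(m-p))$. In \cite{LO2} one adds before joining, so the $M$-th partition is $\lambda_{[M]}=(\lambda+(M(m-p)))\sqcup(p^M)$ for $M\ge1$. If $p=m$ or $\lambda_1+M(m-p)\ge p$ then $\lambda_{[M+1]}=\lambda_{[M]}\oplus\kappa$, and Theorem~\ref{thm:mono} gives the required inequality. Otherwise the first part of $\lambda_{[M]}$ is less than $m$, and the $M$-th coefficient is zero.\qed

\section{Applications and counterexamples}\label{sec:apps}

\subsection{Explicit bounds for Law--Okitani stability}
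For the family just used, a height function is
\[ \phi(\alpha)=2|\alpha^-|+\alpha_1^+-\tfrac{m+p-1}{m}\bigl(|\alpha^-|+|\alpha^+|\bigr). \]
This is because every tableau of shape $(m)$ has $|\alpha^-|\le p$ and $|\alpha^-|+\alpha_1^+\le m$, and only one tableau attains both bounds. If $|\nu|=n$ and $|\lambda|=mn$ then \eqref{eq:bound} becomes
\[ M\ge n(m+p-1)-2|\lambda^-|-\lambda_1^++\tilde\nu_2 . \]
The non-zero sequences tabulated in \cite[\S14.3]{PW} have $m=4$, $p=3$ and $\nu=(2,1)$. The new bound is sharp for each of them.
\begin{center}\smallskip
\begin{tabular}{lcccc}\hline
$\lambda$ & $(7,3,2)$ & $(7,4,1)$ & $(7,5)$ & $(6,6)$\\ \hline
bound in \cite{PW} & 0 & 3 & 7 & 8\\
least $M\in\N_0$ satisfying \eqref{eq:bound} & 0 & 1 & 3 & 4\\
first $M$ at the stable value & 0 & 1 & 3 & 4\\ \hline
\end{tabular}
\end{center}

\subsection{New stable directions}

\begin{example}
Take $n=2$, $\kappa=((1),(1))$ and $\eta=((1,1),(2))$. Then $c=1$ and $\eps=1$. By Theorem~\ref{thm:inner}, if $|\nu|=2$ then
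\[ \langle s_\nu\circ s_{\mu\sqcup(1^M)+(M)},\,s_{\lambda\sqcup(2^M)+(2M)}\rangle \]
is eventually constant for all $\mu$ and $\lambda$.
\end{example}

\begin{example}
Fix $p$, $q$ and $\eps$. Suppose there are $R\ge1$ tableaux of shape $\muS$ and sign $\eps$ with entries in $\{-1,\dots,-p,1,\dots,q\}$, and let $\kappa$ be their total weight. Let $\rho$ be $(\varnothing,(1^R))$ if $\eps=1$ and $((1^R),\varnothing)$ if $\eps=-1$. The module in \S\ref{sec:outer} is a power of a determinant, so $b_M=1$ for all $M$ and $(\rho,\kappa)$ is stable. The case $p=0$ is the direction in \cite[(9)]{BOR}. Taking $\mu=(2)$, $p=2$, $q=1$ and $\eps=1$ shows that
\[ \langle s_{\nu+(M,M)}\circ s_{(2)},\,s_{\lambda\sqcup(2^M)+(2M)}\rangle \]
is eventually constant. Here $\kappa=((1,1),(2))$ is not even a maximal weight.
\end{example}

\subsection{Why largeness is needed in the inner case}

\begin{example}\label{ex:innerfalse}
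In \cite[Theorem 1.1]{PW} take $\nu=\mu=(2)$, $\lambda=(1^4)$ and $\kappa=((1),(1,1,1))$. Then
\[ a_1=\langle s_{(1,1)}\circ s_{(3,2,1)},s_{(3,3,3,1,1,1)}\rangle=\langle s_{(1,1)}\circ s_{(3,2,1)},s_{(6,3,3)}\rangle=1 . \]
The second equality uses $\omega$. The third holds because $\bigwedge^2\mathfrak{sl}_3$ is the sum of the adjoint module, $\Sym^3\C^3$ and the dual of $\Sym^3\C^3$. On the other hand
\[ a_2=\langle s_{(2)}\circ s_{(4,3,3)},s_{(5,5,5,1^5)}\rangle=0, \]
since every constituent of $s_{(4,3,3)}^2$ has at most six parts.
\end{example}

\subsection{Why stability does not imply monotonicity}

\begin{example}\label{ex:notmono}
Take $\mu=(4)$, $\rho=((2),\varnothing)$ and $\kappa=((1^4),(4))$. With four variables $x$ and one variable $y$ we have $F_{-1}=e_1(x)y^3+e_3(x)y$. The module $\Sym^i\C^4\otimes\Sym^j(\bigwedge^3\C^4)$ contains a power of the determinant only if $i=j$, and then just once. So $b_M=1$ for all $M$, and $(\rho,\kappa)$ is stable. The partitions $\nu=(1)$ and $\lambda=(4)$ are large, and $a_0=1$. But
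\[ a_1=\langle s_{(1,1,1)}\circ s_{(4)},s_{(8,4)}\rangle=1-1=0, \]
because $\{0,\dots,4\}$ has one $3$-subset with sum $4$ and one with sum $3$.
\end{example}

\subsection{Why stretched plethysm coefficients are not sufficient}
The next example disproves the literal analogue of the Stembridge--Sam--Snowden criterion.

\begin{example}\label{ex:stem}
Take $\mu=(2)$, $\rho=((4),(3))$ and $\kappa=((4),(5,5))$. We claim that for all $M\ge1$,
\begin{align}
\langle s_{(3M+1,1^{4M-1})}\circ s_{(2)},\,s_{(5M+1,5M+1,1^{4M-2})}\rangle&=1,\label{eq:one}\\
\langle s_{(3M+2,1^{4M})}\circ s_{(2)},\,s_{(5M+2,5M+2,1^{4M})}\rangle&=\begin{cases}1&\text{if $M$ is even,}\\0&\text{if $M$ is odd.}\end{cases}\label{eq:alt}
\end{align}
The first sequence is the case $\nu=\lambda=\varnothing$ and the second is the case $\nu=(2)$, $\lambda=(2,2)$. Thus the stretched coefficients all equal $1$, yet $(\rho,\kappa)$ is not stable.

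Take $\dim V_1=1$ and $\dim V_0=2$. Write $S^j$ for the $\mathrm{SL}_2$-module $\Sym^jV_0$, and put $Q^k=\Sym^k(S^2)$. Classically $Q^k=\bigoplus S^{2j}$, summed over $0\le j\le k$ with $j\equiv k\bmod 2$. The superspace $W=\Sym^2V$ has even part $S^2$ and odd part $V_1\otimes S^1$. For $r\ge2$ and $s\ge1$, let $K_j$ be the part of $\Sc_{(s+1,1^{r-1})}(W)$ of degree $j$ in $V_1$. By (S2), $K_j=0$ for $j>r+1$, and
\[ K_{r+1}=S^{r-1}\otimes Q^{s-1},\qquad K_r=(S^r\otimes Q^s)\oplus(S^{r-2}\otimes S^2\otimes Q^{s-1}). \]
Again by (S2), if $\ell(\lambda)=j\ge3$ and $\lambda_3=1$, then $\Sc_\lambda(V)$ has no part of degree above $j$. Its parts of degrees $j$ and $j-1$ are $\Sc_{\lambda^+}(V_0)$ and $\Sc_{\lambda^+}(V_0)\otimes S^1$. So when $\lambda^+$ has two equal parts, the multiplicity of $\Sc_\lambda(V)$ is the number of $\mathrm{SL}_2$-invariants in $K_{r+1}$ if $j=r+1$, and in the difference $K_r-K_{r+1}\otimes S^1$ if $j=r$.

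For \eqref{eq:alt} we have $r=4M+1$, $s=3M+1$ and $j=r+1$. The module $K_{r+1}=S^{4M}\otimes Q^{3M}$ has one invariant if $M$ is even and none if $M$ is odd. For \eqref{eq:one} we have $r=j=4M$ and $s=3M$. By the Clebsch--Gordan rule,
\[ K_r-K_{r+1}\otimes S^1=(S^{4M}\otimes Q^{3M})\oplus(S^{4M-4}\otimes Q^{3M-1}). \]
The first summand has one invariant for even $M$, the second has one for odd $M$, and there are no others. This proves the claim.

In this direction $b_M$ counts the invariants in $S^{4M}\otimes Q^{3M}$. So $e=2$, and \eqref{eq:alt} attains the period allowed by Theorem~\ref{thm:outer}(iii).
\end{example}

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BBP} C. Bessenrodt, C. Bowman and R. Paget, \emph{The classification of multiplicity-free plethysms of Schur functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5151--5194.

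\bibitem{BOR} E. Briand, R. Orellana and M. Rosas, \emph{Rectangular symmetries for coefficients of symmetric functions}, Electron. J. Combin. \textbf{22} (2015), Paper 3.15.

\bibitem{BRR} E. Briand, A. Rattan and M. Rosas, \emph{On the growth of the Kronecker coefficients}, arXiv:1607.02887.

\bibitem{Brion} M. Brion, \emph{Stable properties of plethysm: on two conjectures of Foulkes}, Manuscripta Math. \textbf{80} (1993), 347--371.

\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics 144, Amer. Math. Soc., 2012.

\bibitem{dBPW} M. de Boeck, R. Paget and M. Wildon, \emph{Plethysms of symmetric functions and highest weight representations}, Trans. Amer. Math. Soc. \textbf{374} (2021), 8013--8043.

\bibitem{Grosshans} F. D. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

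\bibitem{Kac} V. G. Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $\mathrm{GL}_n(\C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, \emph{The honeycomb model of $\mathrm{GL}_n(\C)$ tensor products II}, J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem{LO1} S. Law and Y. Okitani, \emph{On plethysms and Sylow branching coefficients}, Algebr. Comb. \textbf{6} (2023), 321--357.

\bibitem{LO2} S. Law and Y. Okitani, \emph{Some stable plethysms}, arXiv:2212.06964.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Manivel} L. Manivel, \emph{On the asymptotics of Kronecker coefficients}, arXiv:1411.3498.

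\bibitem{PW} R. Paget and M. Wildon, \emph{Two stability theorems on plethysms of Schur functions}, arXiv:2505.06104.

\bibitem{Paradan} P.-E. Paradan, \emph{Stability property of multiplicities of group representations}, arXiv:1510.05080.

\bibitem{PV} V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994, 123--278.

\bibitem{SS} S. V Sam and A. Snowden, \emph{Proof of Stembridge's conjecture on stability of Kronecker coefficients}, arXiv:1501.00333.

\bibitem{Sarkar} S. Sarkar, \emph{Stability of plethysm coefficients and modified polynomial induction}, arXiv:2610.07929.

\bibitem{Sergeev} A. N. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$}, Math. USSR Sb. \textbf{51} (1985), 419--427.

\bibitem{Stanley} R. P. Stanley, \emph{Positivity problems and conjectures in algebraic combinatorics}, in Mathematics: frontiers and perspectives, Amer. Math. Soc., 2000, 295--319.

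\bibitem{Stembridge} J. R. Stembridge, \emph{Generalized stability of Kronecker coefficients}, preprint, 2014.

\bibitem{Vallejo} E. Vallejo, \emph{Stability of Kronecker coefficients via discrete tomography}, arXiv:1408.6219.

\end{thebibliography}
\end{document}
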